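\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Trm}{{\rm Tr}_m}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Constructing non-monomial third-order sum-free functions in even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on $\F_2^n$ is $k$th-order sum-free if its values have a nonzero sum on every affine subspace of dimension $k$.
For $k=2$ these are the APN-functions. For $3\le k\le n-3$, the only known infinite family has been Carlet's family of power functions.
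We construct a second infinite family. It consists of cubic functions in bivariate form, and in every even dimension $n=2m\ge 6$ it contains
third-order sum-free functions which are not equivalent to any power function. For $m\ge 5$ we show that the family falls into exactly
$2\varphi(m)$ equivalence classes, all of them new. It contains permutations whenever $3\nmid m$, and by duality it yields new sum-free
functions of order $n-3$. We also show that Taniguchi's APN-function appears in the derivatives of these functions.
\end{abstract}

\textbf{Mathematics Subject Classification (2020):} 11T06, 11T71, 94D10

\section{Introduction}

Let $\V_n$ be a vector space of dimension $n$ over $\F_2$. A function $F:\V_n\rightarrow\V_n$ is called {\it $k$th-order sum-free} if
\[ \sum_{x\in E}F(x)\ne 0 \]
for every affine subspace $E$ of $\V_n$ of dimension $k$. The first-order sum-free functions are the permutations, and the second-order
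sum-free functions are the {\it almost perfect nonlinear (APN)} functions. The general notion was introduced by Carlet \cite{C25} in connection
with integral attacks on block ciphers. Sum-free functions also give subcodes of Reed-Muller codes with increased minimum distance, and
colorings of Grassmann graphs, see \cite{hkt}.

Two functions $F$ and $G$ are {\it degree-$r$ equivalent} if $G=A_2\circ F\circ A_1+R$ for affine permutations $A_1,A_2$ and a function $R$ of
algebraic degree at most $r$. Degree-$(k-1)$ equivalence preserves $k$th-order sum-freedom, and for $k\ge 3$ it is the most general
equivalence known to do so, see \cite{hkt,kas}. We call functions of algebraic degree $k$ simply {\it equivalent} if they are degree-$(k-1)$ equivalent.

Many infinite families of APN-functions are known. Kaspers \cite{kas} showed that a $k$th-order sum-free function of algebraic degree $k$ has a dual which is
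$(n-k)$th-order sum-free. Hence the quadratic APN-functions also give many examples for $k=n-2$.

Much less is known for $3\le k\le n-3$. Carlet \cite{C25,C24} showed that the power functions
\begin{equation}
\label{carlet}
P_{k,j}(x)=x^{1+2^j+2^{2j}+\cdots+2^{(k-1)j}},\qquad \gcd(j,n)=1,
\end{equation}
which for $k=2$ are the Gold functions, are $k$th-order sum-free on $\F_{2^n}$. In \cite{hkt,kas} it is pointed out that no other infinite family
is known in this range, and in \cite{hkt} that new functions appear to be difficult to construct. The first example outside $(\ref{carlet})$ was given very
recently by Kaspers, Polujan, Soto, Pott, G\'omez-P\'erez and Anupindi \cite{kps}. It is a third-order sum-free function on $\F_{2^7}$, verified
by computer. To our knowledge, no example outside $(\ref{carlet})$ was known for $n>7$ and $3\le k\le n-3$.

In this article we show that there is a second infinite family. For $n=2m\ge 6$ and $\sigma=2^j$ with $\gcd(j,m)=1$, we consider on
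$\F_{2^m}\times\F_{2^m}$ the functions
\[ F(X,Y)=\left(aX^{\sigma+1}+bXY^\sigma+cX^\sigma Y+dY^{\sigma+1}+\gamma X^\sigma Y^\sigma\right)\cdot\left(X^{\sigma^2},Y^{\sigma^2}\right). \]
We prove that $F$ is third-order sum-free if and only if $a\ne0$ and $aX^{\sigma+1}+cX^\sigma+bX+d$ has no root in $\F_{2^m}$. Conditions of this kind are familiar from the
APN-functions of Carlet \cite{C11}, Taniguchi \cite{tani}, and G\"olo\u{g}lu and K\"olsch \cite{gk}. If $\gamma\ne 0$ or $m\ge 5$, then these sum-free functions and their duals
are inequivalent to all power functions. This gives new sum-free functions of orders $3$ and $n-3$ in every even dimension $n\ge 6$. Our construction does not cover
odd $n$, or the orders $4\le k\le n-4$, where the existence of further infinite families remains open.

Section \ref{prelim} collects bounds for the number of zeros of linearized polynomials, and describes the invariants with which we distinguish cubic functions.
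In Section \ref{family} we prove the criterion for sum-freedom, compare our functions with the power functions, and count their equivalence classes.
We then pass to order $n-3$, and conclude with the connection to Taniguchi's function.

\section{Linearized polynomials and invariants of cubic functions}
\label{prelim}

Throughout, $K=\F_{2^m}$ with $m\ge 3$, and $\Trm$ is the absolute trace of $K$. Further, $\sigma=2^j$ with $1\le j<m$ and $\gcd(j,m)=1$.
We identify $\sigma$ with the automorphism $x\mapsto x^\sigma$, which generates the Galois group of $K$ over $\F_2$, and we apply it to vectors and
matrices entrywise. Elements of $K^2$ are treated as columns. We write $U^\top$ for the transpose and $\tr(U)$ for the trace of a matrix $U$.

\subsection{Zeros of linearized polynomials}

We need two known bounds. The first goes back to Trachtenberg \cite{tr}.
\begin{lemma}
\label{moore}
A nonzero polynomial $C_0X+C_1X^\sigma+C_2X^{\sigma^2}\in K[X]$ has at most $4$ zeros in $K$. Consequently, if the entries of $t\in K^3$ are linearly
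independent over $\F_2$, then $\det(t,t^\sigma,t^{\sigma^2})\ne 0$.
\end{lemma}
\noindent The second is a version in two variables, which Anbar, Kalayc\i\ and Meidl obtained from Bezout's theorem.
\begin{proposition}\cite[Proposition 2.4]{akm}
\label{bezout}
Let $f_1,f_2\in K[X,Y]$ be polynomials of the form $\sum_i(C_iX^{\sigma^i}+D_iY^{\sigma^i})$, of degrees $\sigma^{d_1}$ and $\sigma^{d_2}$, without a common factor.
Then $f_1$ and $f_2$ have at most $2^{d_1+d_2}$ common zeros in $K^2$.
\end{proposition}
\begin{corollary}
\label{kernel}
Let $U,V\in K^{2\times 2}$ and $\mu\in K^*$. Then the kernel of the map $w\mapsto Uw+Vw^\sigma+\mu w^{\sigma^2}$ on $K^2$ has dimension at most $4$ over $\F_2$.
\end{corollary}
\begin{proof}
The two coordinates of the map are polynomials whose homogeneous parts of highest degree are $\mu X^{\sigma^2}$ and $\mu Y^{\sigma^2}$. These are coprime, so the
polynomials have no common factor, and Proposition \ref{bezout} applies with $d_1=d_2=2$.
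\end{proof}
\noindent We will also use the standard fact that every $\F_2$-linear map $L:K^2\rightarrow K^2$ has a unique representation
\begin{equation}
\label{unique}
L(w)=\sum_{i=0}^{m-1}L_iw^{\sigma^i},\qquad L_i\in K^{2\times 2}.
\end{equation}
We read the indices modulo $m$, and say that the automorphism $\sigma^i$ {\it occurs} in $L$ if $L_i\ne 0$.

\subsection{The trilinear map of a cubic function}

Let $D_wF(x)=F(x+w)+F(x)$. If $F$ has algebraic degree at most $k$, then the derivative $D_{w_1}\cdots D_{w_k}F$ is a constant, which we denote by $\Lambda_F(w_1,\ldots,w_k)$.
The map $\Lambda_F$ is $k$-linear over $\F_2$ and alternating, and it is zero if and only if $F$ has algebraic degree less than $k$. If $w_1,\ldots,w_k$ are linearly independent, then
$\Lambda_F(w_1,\ldots,w_k)$ is the sum of $F$ over any coset of their span. Hence $F$ is $k$th-order sum-free if and only if $\Lambda_F$ does not vanish on any linearly
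independent $k$-tuple.

Let $f_1,\ldots,f_k$ be $\F_2$-linear maps from $\V_n$ to a field of characteristic $2$. The $k$th derivative of their product is the permanent of the matrix $(f_i(w_l))$, and in
characteristic $2$ the permanent is the determinant. Thus
\begin{equation}
\label{det}
\Lambda_{f_1\cdots f_k}(w_1,\ldots,w_k)=\det\big(f_i(w_l)\big)_{1\le i,l\le k}.
\end{equation}
Such determinants also underlie the sum-freedom of the functions $(\ref{carlet})$, see \cite{C25}.

Now let $k=3$. For a cubic function $F:\V_n\rightarrow\V_n$ we define
\[ \cL(F)={\rm span}_{\F_2}\{\,w\mapsto\Lambda_F(u,v,w)\;:\;u,v\in\V_n\,\},\qquad r(F)=\dim_{\F_2}\cL(F). \]
Moreover, $\cL_0(F)$ denotes the subspace spanned by those maps in $\cL(F)$ whose kernel has dimension at least $5$.
\begin{lemma}
\label{invariant}
\begin{itemize}
\item[(i)] If $F$ and $G$ are equivalent cubic functions, then there are linear permutations $A,C$ with $\cL(G)=C\cL(F)A$ and $\cL_0(G)=C\cL_0(F)A$. In particular, $r(G)=r(F)$.
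\item[(ii)] Every cubic power function $P$ on $\F_{2^n}$ satisfies $r(P)\le 3n$. If $P(x)=x^{1+\tau+\tau^2}$ for a power $\tau$ of $2$, then $r(P)\le 2n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $G=A_2\circ F\circ A_1+R$, and let $A$ and $C$ be the linear parts of $A_1$ and $A_2$. Then $\Lambda_G(u,v,w)=C\Lambda_F(Au,Av,Aw)$, and $L\mapsto CLA$ preserves the dimension of the kernel.

(ii) Let $P(x)=x^{\tau_1+\tau_2+\tau_3}$, where the $\tau_i$ are powers of $2$. By $(\ref{det})$, each map $w\mapsto\Lambda_P(u,v,w)$ has the form
$c_1w^{\tau_1}+c_2w^{\tau_2}+c_3w^{\tau_3}$ with $c_i\in\F_{2^n}$. This gives the first bound. If $(\tau_1,\tau_2,\tau_3)=(1,\tau,\tau^2)$, then $c_3=uv^\tau+u^\tau v$ and $c_1=c_3^\tau$, which gives the second.
\end{proof}

\section{A bivariate family of sum-free functions}
\label{family}

From now on $n=2m$ and $\V_n=K^2$. For $a,b,c,d\in K$ we put
\[ B(X,Y)=aX^{\sigma+1}+bXY^\sigma+cX^\sigma Y+dY^{\sigma+1}, \]
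and for $\gamma\in K$ we define $F=F_{\sigma,B,\gamma}:K^2\rightarrow K^2$ by
\begin{equation}
\label{F}
F(X,Y)=\left(B(X,Y)+\gamma X^\sigma Y^\sigma\right)\cdot\left(X^{\sigma^2},Y^{\sigma^2}\right).
\end{equation}
We call $B$ {\it anisotropic} if $(0,0)$ is its only zero in $K^2$, that is, if $a\ne 0$ and $B(X,1)$ has no root in $K$.
Anisotropic forms exist for all $m$ and $\sigma$. Indeed, $x\mapsto x^{\sigma+1}+x$ maps both $0$ and $1$ to $0$, hence it misses some $d\in K$, and then
$X^{\sigma+1}+XY^\sigma+dY^{\sigma+1}$ is anisotropic.

\subsection{Third-order sum-freedom}

The following theorem is our main result. Note that the condition does not involve $\gamma$.
\begin{theorem}
\label{main}
Let $m\ge 3$ and $\sigma=2^j$ with $\gcd(j,m)=1$. The function $F$ in $(\ref{F})$ is third-order sum-free if and only if $B$ is anisotropic.
\end{theorem}
\begin{proof}
We first write down $\Lambda_F$. Let $w_i=(x_i,y_i)\in K^2$, $i=1,2,3$, be linearly independent over $\F_2$, and put
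\[ x=(x_1,x_2,x_3),\qquad y=(y_1,y_2,y_3). \]
We use the dot product and the cross product on $K^3$, so that $(p\times q)\cdot z=\det(p,q,z)$. Each monomial in $(\ref{F})$ is a product of three $\F_2$-linear functions.
Hence $(\ref{det})$ gives
\begin{equation}
\label{sum}
\Lambda_F(w_1,w_2,w_3)=\left(h\cdot x^{\sigma^2},\;h\cdot y^{\sigma^2}\right),
\end{equation}
where
\[ h=a\,(x\times x^\sigma)+b\,(x\times y^\sigma)+c\,(y\times x^\sigma)+d\,(y\times y^\sigma)+\gamma\,(x^\sigma\times y^\sigma). \]
There are two cases.

(i) Suppose that $x$ and $y$ are linearly dependent over $K$. Then $x=\xi t$ and $y=\eta t$ for some $t=(t_1,t_2,t_3)\in K^3$ and $(\xi,\eta)\ne(0,0)$.
As $w_i=t_i(\xi,\eta)$, the entries of $t$ are linearly independent over $\F_2$. We have $h=B(\xi,\eta)\,(t\times t^\sigma)$, and therefore
\[ \Lambda_F(w_1,w_2,w_3)=B(\xi,\eta)\,\det(t,t^\sigma,t^{\sigma^2})\,\left(\xi^{\sigma^2},\eta^{\sigma^2}\right). \]
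By Lemma \ref{moore}, this is zero if and only if $B(\xi,\eta)=0$. Since $m\ge 3$, every $(\xi,\eta)\ne(0,0)$ arises from some independent triple $w_1,w_2,w_3$.
So $F$ can be third-order sum-free only if $B$ is anisotropic. For the rest of the proof we assume that $B$ is anisotropic. Then no triple of type (i) has $\Lambda_F(w_1,w_2,w_3)=0$.

(ii) Suppose that $x$ and $y$ are linearly independent over $K$, and that $\Lambda_F(w_1,w_2,w_3)=0$. We will obtain a contradiction by constructing a zero of $B$.
Put $e=x\times y\ne 0$. For every $i$, the vectors orthogonal to both $x^{\sigma^i}$ and $y^{\sigma^i}$ are exactly the multiples of $e^{\sigma^i}$. By $(\ref{sum})$ we thus have
\begin{equation}
\label{kappa}
h=\kappa\, e^{\sigma^2}\quad\mbox{for some }\kappa\in K.
\end{equation}
Let
\[ \xi=x\cdot e^\sigma=\det(x,x^\sigma,y^\sigma),\qquad \eta=y\cdot e^\sigma=\det(y,x^\sigma,y^\sigma). \]
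We take the dot product of $(\ref{kappa})$ with $x^\sigma$ and with $y^\sigma$. On the left, three of the five determinants have a repeated column each time. On the right we use
$x^\sigma\cdot e^{\sigma^2}=\xi^\sigma$ and $y^\sigma\cdot e^{\sigma^2}=\eta^\sigma$. We obtain
\[ b\xi+d\eta=\kappa\xi^\sigma,\qquad a\xi+c\eta=\kappa\eta^\sigma. \]
Consequently
\[ B(\xi,\eta)=(a\xi+c\eta)\xi^\sigma+(b\xi+d\eta)\eta^\sigma=\kappa\eta^\sigma\xi^\sigma+\kappa\xi^\sigma\eta^\sigma=0. \]
As $B$ is anisotropic, $\xi=\eta=0$. So $e^\sigma$ is orthogonal to $x$ and $y$, and hence is a multiple of $e$.
Let $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ be a multiple of $e$ with one coordinate equal to $1$. Then $\varepsilon^\sigma$ is a multiple of $\varepsilon$ with the same coordinate equal to $1$,
so $\varepsilon^\sigma=\varepsilon$. The fixed field of $\sigma$ is $\F_2$, hence $\varepsilon$ is a nonzero vector in $\F_2^3$. Now $\varepsilon\cdot x=\varepsilon\cdot y=0$ says that
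$\varepsilon_1w_1+\varepsilon_2w_2+\varepsilon_3w_3=0$, which contradicts the linear independence of $w_1,w_2,w_3$.
\end{proof}

\begin{corollary}
\label{perm}
Let $B$ be anisotropic. Then the third-order sum-free function $F_{\sigma,B,0}$ is a permutation if and only if $3\nmid m$.
\end{corollary}
\begin{proof}
For $v\ne 0$, the vector $F(v)$ is a nonzero multiple of $v^{\sigma^2}$, and $F(tv)=t^{1+\sigma+\sigma^2}F(v)$ for $t\in K$. The map $v\mapsto v^{\sigma^2}$ permutes the one-dimensional
$K$-subspaces of $K^2$. So $F$ is a permutation if and only if $\gcd(1+\sigma+\sigma^2,2^m-1)=1$. Since $\sigma-1$ is coprime to $2^m-1$, this greatest common divisor equals
$\gcd(\sigma^3-1,2^m-1)=2^{\gcd(3,m)}-1$.
\end{proof}

\subsection{Inequivalence to power functions}

To apply Lemma \ref{invariant} we determine $\cL(F)$. With
\[ M=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix} \]
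we have $B(v)=v^\top Mv^\sigma$ and $u^\top Jv=\det(u,v)$. In particular, $M$ is invertible if $B$ is anisotropic. Expanding the determinants in $(\ref{det})$ we get
\[ \Lambda_F(u,v,w)=\beta(u,v)w^{\sigma^2}+\beta(u,w)v^{\sigma^2}+\beta(v,w)u^{\sigma^2}, \]
where $\beta(u,v)=u^\top Mv^\sigma+v^\top Mu^\sigma+\gamma(u^\top Jv)^\sigma$. We put
\[ p_0=u^\top Jv,\qquad P_1=u^\sigma v^\top+v^\sigma u^\top,\qquad P_2=u^{\sigma^2}v^\top+v^{\sigma^2}u^\top, \]
so that $p_0\in K$ and $P_1,P_2\in K^{2\times 2}$. Collecting the coefficients of $w$, $w^\sigma$ and $w^{\sigma^2}$ then yields
\begin{equation}
\label{Lmap}
\Lambda_F(u,v,w)=P_1^\sigma M^\top w+\left(P_2M+\gamma P_1^\sigma J\right)w^\sigma+\left(\tr(MP_1)+\gamma p_0^\sigma\right)w^{\sigma^2}.
\end{equation}

\begin{proposition}
\label{rank}
Let $B$ be anisotropic and $F=F_{\sigma,B,\gamma}$. Then $r(F)$ is given by the following table.
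\[
\begin{array}{c|ccc}
 & m=3 & m=4 & m\ge 5\\ \hline
\gamma=0 & 4m & 6m & 8m\\
\gamma\ne 0 & 5m & 7m & 9m
\end{array}
\]
For $m\ge 5$, the space $\cL(F)$ consists of the maps $w\mapsto Uw+Vw^\sigma+\mu w^{\sigma^2}$, where $U,V\in K^{2\times 2}$ and $\mu\in K$ are arbitrary if $\gamma\ne 0$, and are subject to the single condition
\[ \mu^\sigma=\tr(SU),\qquad S=(M^\top)^{-1}M^\sigma, \]
if $\gamma=0$.
\end{proposition}
\begin{proof}
Let $\cS$ be the $\F_2$-span of all triples $(p_0,P_1,P_2)$ with $u,v\in K^2$. It is a subspace of $K\times K^{2\times2}\times K^{2\times2}$, which has dimension $9m$.
Every $\F_2$-linear functional on the latter space can uniquely be written as
\[ (p_0,P_1,P_2)\mapsto \Trm\big(\lambda p_0+\tr(E_1P_1)+\tr(E_2P_2)\big) \]
with $\lambda\in K$ and $E_1,E_2\in K^{2\times2}$. Its value on the triple belonging to $u,v$ is $\Trm(v^\top L(u))$, where
\[ L(u)=\lambda Ju+E_1u^\sigma+(E_1^\top u)^{\sigma^{-1}}+E_2u^{\sigma^2}+(E_2^\top u)^{\sigma^{-2}}. \]
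So the functional vanishes on $\cS$ if and only if $L=0$. By the uniqueness in $(\ref{unique})$, this means that $\lambda=0$ and
\begin{itemize}
\item $E_1=(E_2^\top)^\sigma$ if $m=3$,
\item $E_1=0$ and $E_2=(E_2^\top)^{\sigma^2}$ if $m=4$,
\item $E_1=E_2=0$ if $m\ge 5$.
\end{itemize}
These solution spaces have dimensions $4m$, $2m$ and $0$. Hence $\cS$ has dimension $5m$, $7m$ and $9m$, respectively. As $\lambda=0$ in all cases, $\cS$ always contains $K\times\{0\}\times\{0\}$.

The right-hand side of $(\ref{Lmap})$ depends $\F_2$-linearly on $(p_0,P_1,P_2)$, and defines a map from $\cS$ onto $\cL(F)$. The automorphisms $1,\sigma,\sigma^2$ are distinct and $M$ is invertible.
Hence the kernel of this map is given by $P_1=P_2=0$ and $\gamma p_0^\sigma=0$. It is trivial if $\gamma\ne0$, and of dimension $m$ if $\gamma=0$. This proves the table.

For $m\ge5$ the triple $(p_0,P_1,P_2)\in\cS$ is arbitrary. If $\gamma\ne 0$, then so are the three coefficients in $(\ref{Lmap})$. If $\gamma=0$, then $U=P_1^\sigma M^\top$ and $V=P_2M$ are arbitrary, and
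$\mu^\sigma=\tr(M^\sigma P_1^\sigma)=\tr(SU)$.
\end{proof}

\begin{theorem}
\label{new}
Let $B$ be anisotropic. If $\gamma\ne 0$ or $m\ge5$, then $F_{\sigma,B,\gamma}$ is not equivalent to any power function on $\F_{2^{2m}}$.
In particular, for every even $n\ge 6$ there is a third-order sum-free function on $\F_2^n$ which is not equivalent to any function in $(\ref{carlet})$.
\end{theorem}
\begin{proof}
Suppose that $F=F_{\sigma,B,\gamma}$ is equivalent to a power function $P$. Then $P$ is cubic, and $r(F)=r(P)\le 6m$ by Lemma \ref{invariant}. For $m\ge 4$ this contradicts Proposition \ref{rank}.

Let $m=3$ and $\gamma\ne0$, so that $r(F)=15$, and let $P(x)=x^s$ with $s<63$. By Theorem \ref{main}, $P$ is third-order sum-free. So its sum over the subfield $\F_8$ is nonzero, which forces $7\mid s$.
Up to multiplication by a power of $2$ modulo $63$, we then have $s=7=1+2+2^2$ or $s=21=1+4+4^2$. In both cases $r(P)\le 12$ by Lemma \ref{invariant}, a contradiction.
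\end{proof}

\subsection{The number of equivalence classes}

We first show that the choice of the anisotropic form $B$ is immaterial. The following lemma is a special case of the known classification of irreducible semilinear maps, see \cite{demp}.
We include a proof for completeness.
\begin{lemma}
\label{conj}
Let $B$ and $B'$ be anisotropic forms for the same $\sigma$. Then there is an invertible matrix $A\in K^{2\times 2}$ such that $B(Av)=\det(A)B'(v)$ for all $v\in K^2$.
\end{lemma}
\begin{proof}
Consider the bijective semilinear map $T(v)=JMv^\sigma$. As $B(v)=\det(v,T(v))$, no one-dimensional $K$-subspace is invariant under $T$.
The map $H=T^m$ is $K$-linear and commutes with $T$, that is, $HJM=JMH^\sigma$. So $H$ and $H^\sigma$ are similar, and the characteristic polynomial of $H$ lies in $\F_2[X]$.
As $H$ is invertible, this polynomial is $X^2+1$ or $X^2+X+1$.

In the first case the kernel of $H+I$ is a nonzero $T$-invariant $K$-subspace, hence $H=I$. Let $v\ne0$. For every $z\in K$ the vector $\sum_{i=0}^{m-1}z^{\sigma^i}T^i(v)$ is then fixed by $T$, and by the
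linear independence of automorphisms it is nonzero for some $z$. This is impossible. Therefore $H^2+H+I=0$. Moreover $H$ is not a scalar matrix, since otherwise $H=H^\sigma$, and thus $H=I$.

Let $K[t;\sigma]$ be the skew polynomial ring with $tz=z^\sigma t$, and let $\cR$ be its quotient by the central element $t^{2m}+t^m+1$. Letting $t$ act as $T$ makes $K^2$ an $\cR$-module.
The action commutes with the field $\F_2[H]\cong\F_4$, so it gives a ring homomorphism $\cR\rightarrow\F_4^{m\times m}$. The element $\sum_{i=0}^{m-1}(a_i+b_it^m)t^i$ acts as $\sum_{i=0}^{m-1}(a_iI+b_iH)T^i$.
By the uniqueness in $(\ref{unique})$, and since $H$ is not scalar, this is zero only if all $a_i$ and $b_i$ are zero. Both rings have $4^{m^2}$ elements, hence $\cR\cong\F_4^{m\times m}$.

In the same way, the map $T'$ belonging to $B'$ makes $K^2$ an $\cR$-module. Two finite modules of the same size over a full matrix ring are isomorphic. An isomorphism is an invertible $K$-linear map $A$ with $TA=AT'$, and then
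$B(Av)=\det(Av,AT'(v))=\det(A)B'(v)$.
\end{proof}

To separate different values of $\sigma$, we recover the $K$-vector space structure of $K^2$ from the function $F$. For this we use idealisers, which are standard invariants of rank-metric codes, see \cite{ln,ltz}.
For a space $\cL$ of $\F_2$-linear maps of $K^2$, the {\it left} and the {\it right idealiser} are the rings of $\F_2$-linear maps
\[ I_\ell(\cL)=\{Z\,:\,Z\cL\subseteq\cL\},\qquad I_r(\cL)=\{Z\,:\,\cL Z\subseteq\cL\}. \]

\begin{proposition}
\label{ideal}
Let $m\ge5$, let $B$ be anisotropic and $F=F_{\sigma,B,\gamma}$. Put $\cH=K^{2\times2}$ if $\gamma\ne0$, and $\cH=\{U\in K^{2\times 2}\,:\,\tr(SU)=0\}$ if $\gamma=0$. Then
\[ \cL_0(F)=\{\,w\mapsto Uw+Vw^\sigma\;:\;U\in\cH,\ V\in K^{2\times 2}\,\}. \]
The centre of either idealiser of $\cL_0(F)$ is the field of scalar maps $w\mapsto zw$, $z\in K$.
\end{proposition}
\begin{proof}
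By Proposition \ref{rank}, the right-hand side is the set of maps in $\cL(F)$ with $\mu=0$. By Corollary \ref{kernel} it contains $\cL_0(F)$.
Conversely, if $U\in\cH$ and $V\in K^{2\times2}$ have rank one, then the kernels of $w\mapsto Uw$ and $w\mapsto Vw^\sigma$ have dimension $m\ge 5$. So it suffices to see that $K^{2\times 2}$ and $\cH$ are spanned over $K$ by matrices of rank one.
This is clear for $K^{2\times2}$. For $\gamma=0$, the space $\cH$ is spanned by
\[ S^{-1}\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad S^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad S^{-1}\begin{pmatrix}1&1\\1&1\end{pmatrix}. \]

Now let $Z(w)=\sum_iZ_iw^{\sigma^i}$ lie in one of the two idealisers. The space $\cL_0(F)$ contains the bijections $w\mapsto S^{-1}w$ and $w\mapsto w^\sigma$, and only $1$ and $\sigma$ occur in its elements.
Composing $Z$ with the first bijection shows that $Z_i=0$ for $i\not\equiv 0,1$. Composing with the second shows that $Z_i=0$ for $i\not\equiv-1,0$. Hence $Z$ is $K$-linear.

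If $\gamma\ne0$, then both idealisers are therefore equal to $K^{2\times2}$. If $\gamma=0$, then $Z\cH\subseteq\cH$ means that the functional $U\mapsto\tr(SZU)$ vanishes on the kernel of $U\mapsto\tr(SU)$.
So $SZ$ is a multiple of $S$, and $Z$ is scalar. Likewise $\cH Z\subseteq\cH$ implies that $ZS$ is a multiple of $S$. Thus for $\gamma=0$ both idealisers consist exactly of the scalar maps. In both cases the centre is as claimed.
\end{proof}

\begin{theorem}
\label{count}
Let $m\ge 5$, and let $F=F_{\sigma,B,\gamma}$ and $G=F_{\tau,B',\gamma'}$ be third-order sum-free functions of the form $(\ref{F})$. Then $F$ and $G$ are equivalent if and only if $\sigma=\tau$, and $\gamma,\gamma'$ are both zero or both nonzero.
Hence these functions form exactly $2\varphi(m)$ equivalence classes, where $\varphi$ is Euler's function.
\end{theorem}
\begin{proof}
First let $\sigma=\tau$, and let $A$ be as in Lemma \ref{conj}. For $v=(X,Y)$, the product of the two coordinates of $Av$ is $\det(A)XY$ plus a linear combination of $X^2$ and $Y^2$. Up to terms of algebraic degree at most $2$ we therefore have
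\[ F(Av)=\det(A)\,A^{\sigma^2}F_{\sigma,B',\delta}(v),\qquad \delta=\gamma\det(A)^{\sigma-1}. \]
Moreover, for $z\in K^*$,
\[ F_{\sigma,B',\delta}(zv)=z^{1+\sigma+\sigma^2}F_{\sigma,B',\delta z^{\sigma-1}}(v). \]
As $z\mapsto z^{\sigma-1}$ permutes $K^*$, the stated conditions are sufficient.

Conversely, let $F$ and $G$ be equivalent. Then $r(F)=r(G)$, so by Proposition \ref{rank} the elements $\gamma,\gamma'$ are both zero or both nonzero. With the $\F_2$-linear permutations $A,C$ of Lemma \ref{invariant}(i) we have
\[ I_\ell(\cL_0(G))=C\,I_\ell(\cL_0(F))\,C^{-1},\qquad I_r(\cL_0(G))=A^{-1}I_r(\cL_0(F))\,A. \]
Passing to the centres, Proposition \ref{ideal} shows that $A$ and $C$ normalize the field of scalar maps. Hence they are semilinear over $K$.
Let $\rho$ be the product of their companion automorphisms. An automorphism $\theta$ occurs in a map $L$ if and only if $\rho\theta$ occurs in $CLA$.
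Comparing the automorphisms which occur in the spaces $\cL_0$ and $\cL$ of $F$ and $G$, we obtain in the Galois group of $K$
\[ \{1,\tau\}=\{\rho,\rho\sigma\},\qquad \{1,\tau,\tau^2\}=\{\rho,\rho\sigma,\rho\sigma^2\}. \]
In particular $\tau^2=\rho\sigma^2$. If $\rho\ne1$, then $\rho=\tau=\sigma^{-1}$, and so $\sigma^3=1$. This is impossible, since $\sigma$ has order $m\ge5$. Hence $\rho=1$ and $\tau=\sigma$.

Finally, there are $\varphi(m)$ choices for $\sigma$, and anisotropic forms exist for each of them.
\end{proof}
\noindent For comparison, $P_{3,j}$ and $P_{3,n-j}$ are equivalent, so for $k=3$ the family $(\ref{carlet})$ contains at most $\varphi(2m)/2\le\varphi(m)$ classes.

\subsection{Order $n-3$ and Taniguchi's APN-function}

We recall the duality from \cite{kas}. Let $F:\F_2^n\rightarrow\F_2^n$ have algebraic degree $k$. Its dual $F^*$ is obtained from the algebraic normal form of $F$ by deleting the monomials of degree less than $k$, and replacing each remaining
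monomial by the product of the $n-k$ variables which it does not contain.
\begin{proposition}\cite[Section 5]{kas}
\label{dual}
Let $F,G:\F_2^n\rightarrow\F_2^n$ have algebraic degree $k$. For every subspace $E$ of dimension $k$, the sum of $F$ over $E$ equals the sum of $F^*$ over $E^\perp$.
In particular, $F$ is $k$th-order sum-free if and only if $F^*$ is $(n-k)$th-order sum-free. Moreover, $F$ and $G$ are equivalent if and only if $F^*$ and $G^*$ are equivalent.
\end{proposition}

\begin{corollary}
For every even $n=2m\ge 6$ there is an $(n-3)$th-order sum-free function on $\F_2^n$ which is not equivalent to any power function. For $m\ge 5$ there are at least $2\varphi(m)$ pairwise inequivalent such functions.
\end{corollary}
\begin{proof}
In view of Theorems \ref{new} and \ref{count} and Proposition \ref{dual}, it suffices to show that the dual of a power function of algebraic degree $n-3$ is equivalent to a power function.
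We identify $\F_2^n$ with $\F_{2^n}$ by means of a self-dual basis, so that the dot product becomes the trace form. Let $P(x)=x^s$, where $s=\sum_{i\in N}2^i$ for a subset $N$ of $\{0,\ldots,n-1\}$ of size $n-3$.

Let $E$ be a subspace with basis $w_1,\ldots,w_{n-3}$. We extend it to a basis $w_1,\ldots,w_n$ of $\F_{2^n}$, with dual basis $w_1',\ldots,w_n'$. Then $w'_{n-2},w'_{n-1},w'_n$ span $E^\perp$.
The matrices $W=(w_l^{2^i})_{i,l}$ and $W'=((w_l')^{2^i})_{i,l}$ satisfy $W^\top W'=I$. Squaring the entries permutes the rows of $W$, so $\det W=1$.
By Jacobi's theorem on complementary minors, the minor of $W$ with rows $N$ and columns $1,\ldots,n-3$ equals the minor of $W'$ with the complementary rows and columns. By $(\ref{det})$ this says that
\[ \sum_{x\in E}x^s=\sum_{x\in E^\perp}x^{2^n-1-s}. \]
Hence the cubic functions $P^*$ and $x^{2^n-1-s}$ have the same sum on every subspace of dimension $3$. So they differ by a function of algebraic degree at most $2$.
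\end{proof}

We end with a connection to APN-functions. Taniguchi \cite{tani} showed that for $c'\in K$ and $d'\in K^*$ the function
\begin{equation}
\label{taniguchi}
(X,Y)\mapsto\left(XY,\;X^{\sigma^3+\sigma^2}+c'X^{\sigma^2}Y^\sigma+d'Y^{\sigma+1}\right)
\end{equation}
is APN if and only if $X^{\sigma+1}+c'X+d'$ has no root in $K$. Consider $F=F_{\sigma,B,0}$ with $B(X,Y)=X^{\sigma+1}+cX^\sigma Y+dY^{\sigma+1}$, and put $Z=X^\sigma+X+cY$.
Then $D_{(1,0)}B=Z+1$, so up to affine terms
\[ D_{(1,0)}F(X,Y)=\left(B(X,Y)+ZX^{\sigma^2},\;ZY^{\sigma^2}\right). \]
Substituting $X^{\sigma^2}=Z^\sigma+X^\sigma+c^\sigma Y^\sigma$ gives
\[ B(X,Y)+ZX^{\sigma^2}=Z^{\sigma+1}+c^\sigma ZY^\sigma+dY^{\sigma+1}+X^{2\sigma}. \]
We drop the linear term $X^{2\sigma}$, raise this coordinate to the power $\sigma^2$, and interchange the two coordinates. The result is the function $(\ref{taniguchi})$ with $c'=c^{\sigma^3}$ and $d'=d^{\sigma^2}$,
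evaluated at $(Z,Y^{\sigma^2})$. Thus, up to affine terms and a linear permutation of the values, $D_{(1,0)}F$ is Taniguchi's function composed with the two-to-one linear map $(X,Y)\mapsto(Z,Y^{\sigma^2})$.

\end{document}
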